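\documentclass{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\es}{{\langle\rangle}}
\newcommand{\cat}{{}^\frown}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{{\upharpoonright}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\CatSpec}{CatSpec}

\title{Categoricity spectra of torsion-free abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that every categoricity spectrum contained in the cone above $\mathbf 0'''$ is the categoricity spectrum of a torsion-free abelian group. In particular, for every $n\geq 3$ some torsion-free abelian group is $\Delta^0_{n+1}$-categorical but not $\Delta^0_n$-categorical. This settles the remaining cases of a problem of Goncharov. The same construction shows that the index set of $\Delta^0_\alpha$-categorical torsion-free abelian groups is $\Pi^1_1$-complete for every computable $\alpha\geq 2$. It also gives torsion-free abelian groups with any finite number $n\geq 2$ of computable copies up to $\Delta^0_2$ isomorphism.
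\end{abstract}
\maketitle

Mal'cev~\cite{Mal62} noticed that a torsion-free abelian group can have two computable copies that are not computably isomorphic. It is now known exactly when this happens. A computable torsion-free abelian group of finite rank has one computable copy up to computable isomorphism, and one of infinite rank has infinitely many. These results go back to Nurtazin, Dobritsa, and Goncharov; see the survey~\cite{Mel14}. Much less is known about how hard it is to compute isomorphisms when the rank is infinite. We measure this with the following notions; spectra and degrees of categoricity are due to Fokina, Kalimullin, and Miller~\cite{FKM10}.

\begin{definition}
The \emph{categoricity spectrum} $\CatSpec(\A)$ of a computable structure $\A$ consists of the degrees that compute, for each computable copy of $\A$, an isomorphism from $\A$ onto that copy. Its least element $\mathbf d$, if there is one, is the \emph{degree of categoricity} of $\A$. This degree is \emph{strong} if $\A$ has two computable copies such that all isomorphisms between them compute $\mathbf d$. The structure is \emph{$\Delta^0_\alpha$-categorical} if any two of its computable copies are $\Delta^0_\alpha$-isomorphic.
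\end{definition}

As in~\cite{AK00}, $\Delta^0_\alpha$ means computable in $\mathbf 0^{(\alpha-1)}$ for finite $\alpha$, and in $\mathbf 0^{(\alpha)}$ for infinite $\alpha$. Crittenden and Harrison-Trainor~\cite[Section 6.1]{CHT26} recently listed the next two problems as open. The first goes back to Goncharov; see~\cite{Mel14,Mel18}.

\begin{problem}\label{prob:levels}
Is there, for each $n$, a torsion-free abelian group that is $\Delta^0_{n+1}$-categorical but not $\Delta^0_n$-categorical?
\end{problem}

\begin{problem}\label{prob:index}
For fixed $n$, characterize the $\Delta^0_n$-categorical torsion-free abelian groups and determine the complexity of their index set.
\end{problem}

Downey and Melnikov~\cite{DM13,DM14} studied these problems for completely decomposable groups. They showed that all such groups are $\Delta^0_5$-categorical, and they described the homogeneous ones that are $\Delta^0_2$-categorical. Melnikov~\cite{Mel18} then found examples at every other level of the hyperarithmetic hierarchy, and his examples are even relatively categorical at those levels. After this work, Problem~\ref{prob:levels} had a positive answer for $n\leq 4$ and for odd $n$, and was open for even $n\geq 6$.

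In this article we solve both problems. The method comes from outside group theory. Turetsky~\cite{Tur20} built a computably categorical structure out of affine spaces, in such a way that paths through a given tree correspond to automorphisms that translate these spaces. To pass from one to the other he needed the true path of his construction, and hence $\mathbf 0''$. Csima and Rossegger~\cite{CR} made every nontrivial automorphism compute $\mathbf 0''$. This allowed them to prescribe categoricity spectra exactly on the cone above $\mathbf 0''$. We carry out their plan inside torsion-free abelian groups, at the cost of one more jump. We write $[T]$ for the set of paths through a tree $T\subseteq\omega^{<\omega}$.

\begin{theorem}\label{thm:main}
Let $(T_i)_{i\in\omega}$ be a uniformly computable sequence of trees and let $S=\{i:[T_i]\neq\emptyset\}$. One can effectively find a computable torsion-free abelian group $G$ with the following properties. If $S=\emptyset$, then $G$ is $\Delta^0_2$-categorical. If $S\neq\emptyset$, then
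\[
\CatSpec(G)=\{\mathbf d\geq\mathbf 0''' : \mathbf d\text{ computes a path through }T_i\text{ for each }i\in S\}.
\]
Moreover, if $|S|=1$, then $G$ has a computable copy $H$ such that the degree of every isomorphism $G\to H$ lies in $\CatSpec(G)$.
\end{theorem}

It follows that every degree of categoricity above $\mathbf 0'''$ is the degree of categoricity of a torsion-free abelian group, which settles Problem~\ref{prob:levels} (Corollaries~\ref{cor:spectra} and~\ref{cor:levels}). It also follows that the index set in Problem~\ref{prob:index} is $\Pi^1_1$-complete for every $n\geq2$, so that no characterization is simpler than the definition (Corollary~\ref{cor:index}).

Our groups are extensions of bounded exponent of a direct sum $A\oplus B$, and the translations are given by homomorphisms $B\to A$. Linear conditions are imposed by infinite divisibility. This device is classical~\cite{Fuc73}, and Hjorth~\cite{Hjo02} and Downey and Montalb\'an~\cite{DM08} used it to code trees into groups. It normally costs two jumps, because infinite divisibility is a $\Pi^0_2$ property. We combine each of our conditions into a single $p$-adic equation, so that the instances we need become $\Pi^0_1$. This is why the results reach down to $\Delta^0_2$.

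We prove Theorem~\ref{thm:main} in Section~\ref{sec:coding}. Section~\ref{sec:spectra} deals with Problem~\ref{prob:levels} and Section~\ref{sec:index} with Problem~\ref{prob:index}. In Section~\ref{sec:index} we also obtain groups with finitely many computable copies up to $\Delta^0_2$ isomorphism.

\section{Coding paths into torsion-free abelian groups}\label{sec:coding}

Fix the sequence $(T_i)_{i\in\omega}$ and an integer $m\geq 1$. For Theorem~\ref{thm:main} we need only $m=2$; other values are used in Section~\ref{sec:index}. Everything below is uniform in these data. Let
\[T=\{\es\}\cup\{i\cat\sigma: i\in\omega,\ \sigma\in T_i\}.\]
For a nonempty string $\sigma$, we write $\sigma^-$ for $\sigma$ without its last entry. Vector spaces are over $\Q$ and come with a computable basis. If $d$ is a basis vector, then $d^*$ is its coordinate functional. We write $\Z_p$ for the $p$-adic integers and $\Z_{(p)}$ for the rationals whose denominator is prime to $p$.

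\subsection{A system of linear constraints}\label{sec:system}

A \emph{node} is a string $\rho\in(\omega\cup\{\infty\})^{<\omega}$. Let $U$ have a basis vector $e_{\rho,\sigma}$ for each node $\rho$ and each $\sigma\in T$ with $|\rho|=|\sigma|\geq1$. We use three kinds of linear maps:
\begin{itemize}
\item $\partial e_{\rho,\sigma}=e_{\rho^-,\sigma^-}$, defined when $|\rho|\geq2$;
\item $\pi_\tau$, the projection of $U$ onto the span of the vectors $e_{\tau,\sigma}$, for a fixed node $\tau$;
\item $\eps_i=\sum_{o}e^*_{\langle o\rangle,\langle i\rangle}$, for $i\in\omega$.
\end{itemize}
For $j\in\omega$ let $U^j$ be a copy of $U$, and let $v^j\in U^j$ be the copy of $v\in U$. Put
\[U^+=\bigoplus_j U^j,\qquad V=U\oplus U^+\oplus\Q b_0\oplus\Q b_1.\]

The system depends on uniformly co-c.e.\ sets $C_{\rho,n}\subseteq\omega$, indexed by nodes $\rho$ and $n\in\omega$. We will choose them in Section~\ref{sec:release}. There are three kinds of \emph{variables}. Each variable $u$ has a subspace $V_u\subseteq V$. Each variable other than $\es$ also has a \emph{parent} $u^-$, which is a node, and a second subspace $K_u\subseteq V$.
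\begin{itemize}
\item Every node $\tau$ is a variable, and $V_\tau$ is spanned by the vectors $e_{\tau\cat o,\sigma}$. If $\tau\neq\es$, its parent is $\tau^-$ and
\[K_\tau=\{v+w: v\in V_{\tau^-},\ w\in V_\tau,\ \pi_\tau v=\partial w\}.\]
\item A \emph{label} is a pair $u=(\rho,n)$. Its parent is $\rho$, and
\[V_u=U^+,\qquad K_u=\sum_{j\in C_{\rho,n}}\{v+v^j:v\in U\}.\]
We call the label \emph{released} if $C_{\rho,n}\neq\emptyset$.
\item A \emph{reading} is a triple $u=(\rho,\lambda,k)$, where $k\in\{0,1\}$ and $\lambda$ is a coordinate functional of $U$ or some $\eps_i$. Its parent is $\rho$, and
\[V_u=\Q b_k,\qquad K_u=\{v+\lambda(v)b_k:v\in U\}.\]
\end{itemize}
Say that $v\in V_{u^-}$ and $w\in V_u$ \emph{agree at $u$} if $v+w\in K_u$. The definitions give the following.
\begin{enumerate}
\item[(A1)] At a node $\tau$, they agree if and only if $\pi_\tau v=\partial w$.
\item[(A2)] At an unreleased label, they agree if and only if $v=w=0$. At a label $(\rho,n)$ with $j\in C_{\rho,n}$, every $v$ agrees with $v^j$.
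\item[(A3)] At a reading $(\rho,\lambda,k)$, they agree if and only if $w=\lambda(v)b_k$.
\end{enumerate}
Nodes and labels play the roles of the affine spaces and of the predicates $S_n$ in~\cite{CR}. Readings will control denominators.

Let $W$ be a further space, with a basis vector $x_u$ for each variable $u$. The \emph{constraints} are the pairs $(x_u,V_u)$ and, for $u\neq\es$, the pairs $(x_{u^-}+x_u,K_u)$. To each constraint we attach a vector $d\in\{b_0,b_1\}$. It is $b_{1-k}$ for the two constraints of a reading $(\rho,\lambda,k)$, and $b_0$ for all others. The next lemma will turn each constraint into one $p$-adic equation.

\begin{lemma}\label{lem:padic}
Let $E$ be a space, $d$ a basis vector, and $p$ a prime. Let $\Lambda$ be a c.e.\ family of computable functionals on $E$ that contains $d^*$ and whose members take only the values $0,\pm1$ on basis vectors. Then we can uniformly compute a linear map $\theta\colon E\to\Q_p$ that sends the basis into $\Z_p$ and satisfies
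\[\theta(d)=1,\qquad \ker\theta=\bigcap_{\lambda\in\Lambda}\ker\lambda.\]
\end{lemma}
\begin{proof}
List $\Lambda$ as $\lambda_0=d^*,\lambda_1,\dots$, with every member occurring infinitely often, and let $\theta_0(v)=\sum_n\lambda_n(v)p^{n^2}$. Clearly $\theta_0$ vanishes on the common kernel of $\Lambda$.

Conversely, suppose that $\theta_0(v)=0$. We may assume that $v$ has integer coordinates. Then the $\lambda_n(v)$ are integers bounded in absolute value by some $N$. The partial sum $\sum_{l\leq n}\lambda_l(v)p^{l^2}$ is divisible by $p^{(n+1)^2}$ and has absolute value at most $2Np^{n^2}$, so it is zero for all large $n$. Hence $\lambda_n(v)=0$ for all large $n$, and so every member of $\Lambda$ vanishes on $v$.

Since $\theta_0(d)\equiv1\pmod p$, we can take $\theta=\theta_0/\theta_0(d)$.
\end{proof}

For every constraint $(z,K)$ with attached vector $d$, the space $K$ is, uniformly, the common kernel of such a family. For $V_u$, coordinate functionals suffice. For $K_u$ we use the following, where $e$ ranges over the basis of $U$.
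\begin{itemize}
\item For a node $\tau$: the coordinates outside $V_{\tau^-}\oplus V_\tau$, and the functionals $e^*_{\tau,\sigma}-\sum_{o,l}e^*_{\tau\cat o,\sigma\cat l}$.
\item For a label $(\rho,n)$: $b_0^*$, $b_1^*$, all $e^*-\sum_j(e^j)^*$, and all $(e^j)^*$ with $j\notin C_{\rho,n}$.
\item For a reading $(\rho,\lambda,k)$: $b_{1-k}^*$, $b_k^*-\lambda$, and all $(e^j)^*$.
\end{itemize}

\subsection{The groups and their isomorphisms}\label{sec:groups}

Fix a prime $q\equiv1\pmod m$ and a prime $r\nmid mq$. Fix also a computable bijection between the indices of the constraints and the primes not dividing $mqr$. By Lemma~\ref{lem:padic} there are uniformly computable linear maps, each sending basis vectors to $p$-adic integers for its prime, as follows:
\begin{itemize}
\item an injective $\theta_q\colon W\to\Q_q$ with $\theta_q(x_\es)=1$;
\item an injective $\theta_r\colon V\to\Q_r$ with $\theta_r(b_0)=1$;
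\item for each constraint $(z,K)$ with prime $p$ and vector $d$, a map $\theta_p\colon V\to\Q_p$ with kernel $K$ and $\theta_p(d)=1$.
\end{itemize}
Let $V_{(p)}$ and $W_{(p)}$ be the $\Z_{(p)}$-spans of the bases of $V$ and $W$. Define $\Z_{(p)}$-modules $A_p$ and $B_p$, containing $V_{(p)}$ and $W_{(p)}$ respectively, by this table.
\[
\begin{array}{l|l|l}
 & A_p & B_p\\ \hline
p\mid m & V_{(p)} & W_{(p)}\\
p=q & V & \theta_q^{-1}(\Z_q)\\
p=r & \theta_r^{-1}(\Z_r) & W_{(r)}\\
p\text{ the prime of }(z,K) & \theta_p^{-1}(\Z_p) & W_{(p)}+\Q z
\end{array}
\]
Put $A=\bigcap_pA_p$ and $B=\bigcap_pB_p$. Let $y_i=x_u$ for the reading $u=(\es,\eps_i,0)$. For each finitely supported sequence $c=(c_i)_{i\in\omega}$ in $\Z/m\Z$, define
\[
G_c=(A\oplus B)+\sum_i\Z\,\frac{y_i+c_ib_0}{m}\ \subseteq\ V\oplus W.
\]
As $b_0\in A$, the choice of integer representatives for the $c_i$ does not matter. Let $R=\Z[1/q]$.

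\begin{lemma}\label{lem:basic}
The groups $G_c$ have the following properties.
\begin{enumerate}
\item They are uniformly computable, they are pairwise distinct as sets, and $G_c\cap V=A$.
\item If $p\nmid m$ and $g\in G_c$, then $g\in p^kG_c$ if and only if $g\in p^k(A_p\oplus B_p)$.
\item Every vector of $V$ with coordinates in $R$ lies in $A$. If $a\in\Q$ and $ab_0,ab_1\in A$, then $a\in R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Membership in $A_p$ and $B_p$ is uniformly decidable, since it depends on only finitely many $p$-adic digits. A vector can fail these conditions only at primes dividing its denominators. So $A\oplus B$ is computable.

Every element of $G_c$ has the form $g+\sum_ik_i(y_i+c_ib_0)/m$ with $g\in A\oplus B$ and $0\leq k_i<m$. The $y_i$-coordinate of $g$ has denominator prime to $m$. Hence $k_i$ can be computed from the $y_i$-coordinate of the element, and $k_i=0$ if that coordinate is zero. This shows that $G_c$ is computable and that $G_c\cap V=A$. If $G_c=G_{c'}$, then $(c_i-c'_i)b_0/m\in A$ for all $i$, so $c=c'$.

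(2) One direction holds because $G_c\subseteq A_p\oplus B_p$. For the other, let $g\in p^k(A_p\oplus B_p)$. We have $mg\in A\oplus B$, and $p$ is invertible in $\Z_{(p')}$ for all primes $p'\neq p$. Thus $mg/p^k\in A\oplus B$. Since $m$ is prime to $p$, it follows that $g\in p^kG_c$.

(3) The first statement holds because $A_q=V$. For the second, note that for each $p\neq q$ there is $k\in\{0,1\}$ with $A_p\cap\Q b_k=\Z_{(p)}b_k$.
\end{proof}

Part (2) gives the following congruence tests. Here $l\in\Z$ and $k\in\omega$. In the first, $v\in V$, $w\in W$, and $v+w\in G_c$. In the other two, $v\in A$, and $(z,K)$ is a constraint with prime $p$ and vector $d$.
\begin{align}
v+w-lx_\es\in q^kG_c&\iff\theta_q(w)\equiv l\pmod{q^k},\label{eq:q}\\
v-lb_0\in r^kG_c&\iff\theta_r(v)\equiv l\pmod{r^k},\label{eq:r}\\
z+v-ld\in p^kG_c&\iff\theta_p(v)\equiv l\pmod{p^k}.\label{eq:p}
\end{align}
It also gives
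\begin{equation}\label{eq:div}
\bigcap_kq^kG_c=A,\qquad\bigcap_kp^kG_c=G_c\cap(K\oplus\Q z).
\end{equation}
For the second equality we use that $B_p/\Q z$ is a free $\Z_{(p)}$-module.

\begin{definition}
A \emph{solution} is a family $h=(h_u)$, indexed by the variables, such that $h_u\in A\cap V_u$ for all $u$, and $h_{u^-}$ and $h_u$ agree at $u$ for all $u\neq\es$. Its \emph{translation} $\phi_h$ is the linear map that fixes $V$ pointwise and sends $x_u$ to $x_u+h_u$.
\end{definition}

The solutions form a group under addition. By (A3) and Lemma~\ref{lem:basic}(3), $\eps_i(h_\es)\in R$ for every solution $h$. As $R/mR=\Z/m\Z$, we obtain a finitely supported sequence
\[c(h)=(\eps_i(h_\es)\bmod m)_{i\in\omega}.\]
Call a linear map \emph{scalar} if it is multiplication by some $\pm q^k$, $k\in\Z$, on $V$, and by $\pm1$ on $W$. Scalar maps preserve $A\oplus B$. Since $q\equiv1\pmod m$, they carry $G_c$ onto $G_c$ or $G_{-c}$, and both cases occur.

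\begin{lemma}\label{lem:iso}
If $h$ is a solution, then $\phi_h$ maps $G_c$ isomorphically onto $G_{c+c(h)}$. Conversely, every isomorphism $\phi\colon G_c\to G_{c'}$ has the form $\phi_h\circ\mu$, with $h$ a solution and $\mu$ scalar. In this case $h\leq_T\phi$ and $c'=\pm c+c(h)$.
\end{lemma}
\begin{proof}
Regard a solution $h$ as the linear map $W\to V$ with $x_u\mapsto h_u$. Then $h(z)\in K$ for each constraint $(z,K)$, and the table shows that $h(B_p)\subseteq A_p$ for every $p$. So $\phi_h$ is an automorphism of $A\oplus B$, with inverse $\phi_{-h}$. By (A3) it sends $y_i$ to $y_i+\eps_i(h_\es)b_0$. Since $Rb_0\subseteq A$, the first statement follows.

Now let $\phi\colon G_c\to G_{c'}$ be an isomorphism, extended linearly to $V\oplus W$. By~\eqref{eq:div} it preserves $A$, and hence $V$. Applying~\eqref{eq:div} to the constraint $(y_0,\Q b_0)$, we see that it also preserves $\Q b_0\oplus\Q y_0$. So there are rationals $a,a'$ with
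\[\phi(b_0)=ab_0,\qquad\phi(y_0)\in a'y_0+V.\]
By~\eqref{eq:r}, $\theta_r(\phi(v))=\theta_r(v)\,\theta_r(\phi(b_0))=a\,\theta_r(v)$ for $v\in A$. As $\theta_r$ is injective, $\phi$ is multiplication by $a$ on $V$. Extend $\theta_q$ by zero on $V$. In the same way,~\eqref{eq:q} shows that $\theta_q\circ\phi$ is a constant multiple of $\theta_q$, and evaluation at $y_0$ shows that the constant is $a'$. So $\phi$ is multiplication by $a'$ modulo $V$.

If multiplication by a fraction in lowest terms is an automorphism of a torsion-free group, then that group is divisible by the numerator and by the denominator. By Lemma~\ref{lem:basic}(3), $A$ is not $p$-divisible for any $p\neq q$. Thus $a=\pm q^k$ for some $k\in\Z$. Let $B'$ be the projection of $G_c$ to $W$; it does not depend on $c$. It is not $q$-divisible, since $\theta_q(B')\subseteq\Z_q$. For $p\neq q$ it is not $p$-divisible either, since $x_\rho^*(B')\subseteq\Z_{(p)}$ for some node $\rho$. Thus $a'=\pm1$.

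We conclude that $\phi=\phi'\circ\mu$, where $\mu$ is scalar and $\phi'\colon G_{\pm c}\to G_{c'}$ is the identity on $V$ and modulo $V$. Let $h_u=\phi'(x_u)-x_u$, so that $h_u\in G_{c'}\cap V=A$. For a constraint $(z,K)$,~\eqref{eq:div} gives $\phi'(z)\in K\oplus\Q z$, and so $h(z)\in K$. Hence $h$ is a solution and $\phi'=\phi_h$. As $\mu$ is computable, $h\leq_T\phi$. The equation for $c'$ follows from the first statement and Lemma~\ref{lem:basic}(1).
\end{proof}

\subsection{Computable copies and paths}\label{sec:release}

It remains to decide which labels are released. We use a version of Turetsky's method~\cite{Tur20} relative to $\emptyset'$. An unreleased label singles out a point of an affine space, and we release it only after a given copy has attached the next label to the same point. As in~\cite{CR}, additional levels of the tree code a complete set into the true path.

\begin{lemma}\label{lem:main}
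The sets $C_{\rho,n}$ can be chosen effectively so that the following hold.
\begin{enumerate}
\item For every $f\in[T_i]$ there is a solution $h\leq_Tf\oplus\emptyset'''$ with $\eps_i(h_\es)=1$ and $\eps_j(h_\es)=0$ for all $j\neq i$.
\item Every solution $h$ with $\eps_i(h_\es)\neq0$ computes $\emptyset'''$ and a path through $T_i$.
\item Every computable copy of $G_0$ is $\Delta^0_2$-isomorphic to some $G_c$.
\end{enumerate}
\end{lemma}
\begin{proof}
An \emph{opponent} consists of a partial computable binary operation $+$ on $H=\omega$ and three numbers $\hat b_0,\hat b_1,\hat x$. Fix an effective list of all opponents. An opponent is \emph{genuine} if $(H,+)$ is a group and some isomorphism $\iota\colon G_0\to H$ sends $b_0,b_1,x_\es$ to $\hat b_0,\hat b_1,\hat x$.

For $g,d\in H$, a prime $p$, and a computable $\xi\in\Z_p$, write $g\approx_p\xi d$ for the statement
\[
(\forall k,l\geq1)\,(\forall g'\in H)\ \bigl[\,g=ld+p^kg'\ \Rightarrow\ l\equiv\xi\ (\mathrm{mod}\ p^k)\,\bigr].
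\]
This is a $\Pi^0_1$ statement, whether or not the opponent is genuine. Say that $g$ \emph{passes} a constraint with prime $p$ and vector $b_k$ if $g\approx_p0\hat b_k$. A \emph{section} on a set $D$ of variables is a map $\psi\colon D\to H$ such that
\begin{itemize}
\item for $u\in D$, $\psi(u)\approx_q\theta_q(x_u)\hat x$ and $\psi(u)$ passes $(x_u,V_u)$;
\item for $u,u^-\in D$, the sum $\psi(u^-)+\psi(u)$ is defined and passes $(x_{u^-}+x_u,K_u)$.
\end{itemize}
The oracle $\emptyset'$ can decide whether a finite map is a section. This test uses only $\theta_q$ and the primes and vectors attached to the constraints. It does not refer to the sets $C_{\rho,n}$, so we may use it to define them.

For a genuine opponent,~\eqref{eq:q} and~\eqref{eq:p} show that the sections on $D$ are exactly the maps
\begin{equation}\label{eq:section}
u\mapsto\iota(x_u+h_u),
\end{equation}
where $h_u\in A\cap V_u$, and $h_{u^-}$ and $h_u$ agree at $u$ whenever $u,u^-\in D$.

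\emph{Construction.} To each node $\eta$ we assign an \emph{outcome} $\ell(\eta)\in\omega\cup\{\infty\}$.

If $|\eta|=2e+1$, then $\ell(\eta)$ is the cardinality of the $e$th $\emptyset'$-c.e.\ set.

If $|\eta|=2e$, then $\eta$ works with the $e$th opponent. Let $D^\eta$ consist of the nodes extending $\eta\cat\infty$, including that node itself, together with their labels and readings. Effectively choose finite sets $\emptyset=D_0\subseteq D_1\subseteq\cdots$ with union $D^\eta$ such that
\begin{itemize}
\item the parent of each label or reading in $D_k$ is in $D_k$, and
\item for each node $\tau\in D_k$, the label $(\tau,k)$ is in $D_k$.
\end{itemize}
Let $\psi_0=\emptyset$. Given a section $\psi_k$ on $D_k$, use $\emptyset'$ to search for a section $\psi_{k+1}\supseteq\psi_k$ on $D_{k+1}$. Let $\ell(\eta)$ be the largest $k$ for which $\psi_k$ is defined, or $\infty$ if there is no largest.

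In both cases $\ell(\eta)$ is the limit of a nondecreasing sequence of natural numbers $\ell_s(\eta)$, uniformly computable in $\emptyset'$. The \emph{true path} $\gamma$ is given by $\gamma(n)=\ell(\gamma\res n)$. We want the label $(\rho,n)$ to be released exactly when there is an $s\geq n$ such that, for all $\eta\cat o\subseteq\rho$,
\begin{equation}\label{eq:release}
\ell_s(\eta)=o\ \text{ if }o<\infty,\qquad\ell_s(\eta)>n\ \text{ if }o=\infty.
\end{equation}
This is a $\Sigma^0_2$ condition on $(\rho,n)$. So we can choose uniformly co-c.e.\ sets $C_{\rho,n}$ that are nonempty exactly when it holds.

\emph{Verification.} The oracle $\emptyset'''$ computes $\ell$, and the odd entries of $\gamma$ decide which $\emptyset'$-c.e.\ sets are infinite. Hence $\gamma\equiv_T\emptyset'''$.

\begin{claim}\label{claim:labels}
All labels of a node $\beta\subset\gamma$ are released. For each such $\beta$, there is a $\emptyset'$-computable function that assigns to every node incomparable with $\beta$ one of its unreleased labels.
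\end{claim}
\begin{proof}
For $\rho=\beta$ and any $n$, condition~\eqref{eq:release} holds for all large $s$.

Let $\rho$ be incomparable with $\beta$. Let $\eta$ be their longest common initial segment, and let $\eta\cat o\subseteq\rho$. Then $o\neq\ell(\eta)$, and we can read off $\ell(\eta)$ from $\beta$. If $\ell(\eta)<o$, then $(\rho,\ell(\eta))$ is unreleased. If $o<\ell(\eta)$, search for an $n$ with $\ell_n(\eta)>o$. Then $(\rho,n)$ is unreleased.
\end{proof}

To prove (1), let $f\in[T_i]$ and $f_1=i\cat f\in[T]$. For $\rho=\gamma\res n$ put
\[h_\rho=e_{\gamma\res(n+1),\,f_1\res(n+1)}.\]
Give each label $(\rho,l)$ of this node the value $h_\rho^j$, where $j=\min C_{\rho,l}$; this set is nonempty by Claim~\ref{claim:labels}. Give each reading $(\rho,\lambda,k)$ the value $\lambda(h_\rho)b_k$. Give all remaining variables the value $0$. These vectors have integer coordinates, and by (A1)--(A3) they form a solution as required.

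To prove (2), let $\eps_i(h_\es)\neq0$. Then some $e_{\langle o\rangle,\langle i\rangle}$ has a nonzero coefficient in $h_\es$. If $e_{\tau,\sigma}$ has a nonzero coefficient in $h_{\tau^-}$, then by (A1) some $e_{\tau\cat o,\sigma\cat l}$ has a nonzero coefficient in $h_\tau$. Repeating this step, $h$ computes a path through $T$ that begins with $i$, together with an infinite increasing sequence of nodes $\tau$ with $h_\tau\neq0$. By (A2), all labels of these nodes are released. By Claim~\ref{claim:labels}, the nodes lie on $\gamma$. So $h$ computes $\gamma$, and hence $\emptyset'''$.

For (3), let $H$ be a computable copy of $G_0$ and fix an isomorphism $\iota\colon G_0\to H$. This determines a genuine opponent, say the $e$th. Let $\eta=\gamma\res2e$ and $\beta=\eta\cat\infty$.

\begin{claim}\label{claim:infinite}
$\ell(\eta)=\infty$.
\end{claim}
\begin{proof}
Suppose that $\ell(\eta)=k<\infty$. By~\eqref{eq:release}, no label $(\tau,k)$ with $\tau\supseteq\beta$ is released. For a node $\tau\in D_k$ this label is in $D_k$, so~\eqref{eq:section} and (A2) give $\psi_k(\tau)=\iota(x_\tau)$.

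Extend $\psi_k$ to $D_{k+1}$ by sending each new variable $u$ to $\iota(x_u)$. Consider a pair $u^-,u$ in $D_{k+1}$ that is not contained in $D_k$. Each of its members is a node or a new variable, because old labels and readings have old parents. So $h_{u^-}=h_u=0$ in the notation of~\eqref{eq:section}, and these vectors agree. The extension is therefore a section, and the search for $\psi_{k+1}$ succeeds. This is a contradiction.
\end{proof}

\begin{claim}\label{claim:section}
There is a $\emptyset'$-computable section on the set of all variables.
\end{claim}
\begin{proof}
By Claim~\ref{claim:infinite}, $\beta\subset\gamma$ and $\psi=\bigcup_k\psi_k$ is a $\emptyset'$-computable section on $D^\eta$. Write $\psi(\beta)=\iota(x_\beta+h_\beta)$. All readings of $\beta$ are in $D^\eta$. So, by (A3) and Lemma~\ref{lem:basic}(3), the coordinates of $h_\beta$ lie in $R$.

For $\rho\subsetneq\beta$ let $h_\rho=\partial^{|\beta|-|\rho|}h_\beta$. This vector has coordinates in $R$, and so it lies in $A\cap V_\rho$. Put $\psi(\rho)=\iota(x_\rho+h_\rho)$. There are finitely many such $\rho$, so we may take these values as parameters.

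For a node $\rho$ incomparable with $\beta$, let $h_\rho=0$ and $\psi(\rho)=\iota(x_\rho)$. The oracle $\emptyset'$ can find this element. It obtains an unreleased label $u$ of $\rho$ from Claim~\ref{claim:labels} and searches for a section on $\{\rho,u\}$. Such a section exists, and by (A2) its value at $\rho$ is $\iota(x_\rho)$.

We check (A1) for the new pairs of nodes. If $\es\neq\tau\subseteq\beta$, then $h_{\tau^-}=\partial h_\tau$, and this vector is fixed by $\pi_\tau$. If $\tau$ is incomparable with $\beta$, then $\pi_\tau h_{\tau^-}=0=\partial h_\tau$.

Finally, let $u$ be a label or reading of a node $\rho\notin D^\eta$. Use $\emptyset'$ to search for a value $\psi(u)$ that, together with $\psi(\rho)$, forms a section on $\{\rho,u\}$. If $h_\rho=0$, then $\iota(x_u)$ is such a value. Otherwise $\rho\subset\gamma$, and all labels of $\rho$ are released. Then (A2) or (A3) provides a vector that agrees with $h_\rho$ at $u$. This vector has coordinates in $R$, so it lies in $A$, and again the search succeeds.
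\end{proof}

By~\eqref{eq:section}, the section from Claim~\ref{claim:section} is $u\mapsto\iota(\phi_h(x_u))$ for some solution $h$. By Lemma~\ref{lem:iso}, $\iota\circ\phi_h$ is an isomorphism from $G_{-c(h)}$ onto $H$. Its values on the basis of $W$ are given by the section, so they are $\emptyset'$-computable. For a basis vector $v$ of $V$, its value $\iota(v)$ is, by~\eqref{eq:q} and~\eqref{eq:r}, the unique $g\in H$ with
\[g\approx_q0\hat x\quad\text{and}\quad g\approx_r\theta_r(v)\hat b_0.\]
So $\emptyset'$ finds these values as well. Every element of $G_{-c(h)}$ has a positive multiple that is an integer combination of basis vectors, and division in $H$ is unique. Hence $\iota\circ\phi_h$ is $\Delta^0_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any $m\geq2$, choose the sets $C_{\rho,n}$ as in Lemma~\ref{lem:main}, and let $G=G_0$.

If $c_i\neq0$, then by Lemmas~\ref{lem:iso} and~\ref{lem:main}(2) every isomorphism $G_0\to G_c$ computes $\emptyset'''$ and a path through $T_i$. In particular, $G_c\cong G_0$ only if the support of $c$ is contained in $S$.

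Conversely, suppose that the support of $c$ is contained in $S$. Let $\mathbf d\geq\mathbf 0'''$ compute a path through $T_i$ for each $i\in S$. A finite integer combination of the solutions from Lemma~\ref{lem:main}(1) is a $\mathbf d$-computable solution $h$ with $c(h)=c$. Then $\phi_h$ is a $\mathbf d$-computable isomorphism $G_0\to G_c$.

By Lemma~\ref{lem:main}(3), every computable copy of $G$ is therefore $\Delta^0_2$-isomorphic to some $G_c$ with $c$ supported in $S$. If $S=\emptyset$, this says that $G$ is $\Delta^0_2$-categorical. If $S\neq\emptyset$, it shows that every $\mathbf d$ as above lies in $\CatSpec(G)$. For the reverse inclusion, and for the last statement of the theorem, use the copies $G_c$ where $c$ has a single nonzero entry, at some $i\in S$.
\end{proof}

\section{Categoricity spectra above $\mathbf 0'''$}\label{sec:spectra}

On the cone above $\mathbf 0'''$, torsion-free abelian groups have the same categoricity spectra as arbitrary structures.

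\begin{corollary}\label{cor:spectra}
For every computable structure $\A$ there is a computable torsion-free abelian group $G$ with
\[\CatSpec(G)=\{\mathbf d\in\CatSpec(\A):\mathbf d\geq\mathbf 0'''\}.\]
In particular, every degree of categoricity $\mathbf d\geq\mathbf 0'''$ is the degree of categoricity of a torsion-free abelian group.
\end{corollary}
\begin{proof}
Consider triples $(f,g,t)$ of functions such that the $i$th Turing machine halts on each input $n$ in exactly $t(n)$ steps, it computes the atomic diagram of a structure, and $f$ is an isomorphism from $\A$ onto that structure with inverse $g$. This is a $\Pi^0_1$ condition, uniformly in $i$. So these triples are the paths through uniformly computable trees $T_i$. The tree $T_i$ has a path if and only if the $i$th machine computes a copy of $\A$. In that case each path $(f,g,t)$ has the same degree as $f$. Now apply Theorem~\ref{thm:main}.
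\end{proof}

Following~\cite{CR}, call a degree $\mathbf d$ \emph{treeable} if some computable tree has a path of degree $\mathbf d$ and all of its paths compute $\mathbf d$. Csima and Rossegger showed that every strong degree of categoricity is treeable, and that the converse holds above $\mathbf 0''$. Apply Theorem~\ref{thm:main} with $T_0$ a tree witnessing treeability and $T_i=\{\es\}$ for $i>0$. This gives the analogue for groups.

\begin{corollary}\label{cor:treeable}
A degree $\mathbf d\geq\mathbf 0'''$ is the strong degree of categoricity of a torsion-free abelian group if and only if it is treeable.
\end{corollary}

For each computable ordinal $\alpha$, every degree in $[\mathbf 0^{(\alpha)},\mathbf 0^{(\alpha+1)}]$ contains the unique path through some computable tree; see~\cite[Section II.4]{Sac90} and~\cite[Section 1.2]{CR}. All of these degrees are thus treeable.

\begin{corollary}\label{cor:levels}
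If $\alpha\geq3$ is a computable ordinal, then every degree in $[\mathbf 0^{(\alpha)},\mathbf 0^{(\alpha+1)}]$ is the strong degree of categoricity of a torsion-free abelian group. Consequently, for every computable $\alpha\geq4$ there is a torsion-free abelian group that is $\Delta^0_\alpha$-categorical and is not $\Delta^0_\beta$-categorical for any $\beta<\alpha$.
\end{corollary}

This answers Problem~\ref{prob:levels} for all $n\geq3$. The cases $n=1,2$ were already known, so the answer is positive for every $n\geq1$. Our groups do not realize degrees strictly between $\mathbf 0'$ and $\mathbf 0'''$, since the translations that we use compute the true path.

\begin{question}
Is every degree of categoricity above $\mathbf 0'$ the degree of categoricity of a torsion-free abelian group?
\end{question}

\section{No simple characterization of $\Delta^0_\alpha$-categoricity}\label{sec:index}

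Downey, Kach, Lempp, Lewis-Pye, Montalb\'an, and Turetsky~\cite{DKLLMT15} proved that computable categoricity of arbitrary structures is $\Pi^1_1$-complete. For torsion-free abelian groups it is arithmetical, being equivalent to finite rank. We show that one jump restores the full complexity. Throughout this section, $Q$ is a computable tree that has a path but no hyperarithmetic path. Such trees exist by a theorem of Kleene; see~\cite{Sac90}.

\begin{corollary}\label{cor:index}
For every computable ordinal $\alpha\geq2$, the index set of the $\Delta^0_\alpha$-categorical torsion-free abelian groups is $\Pi^1_1$ $m$-complete.
\end{corollary}
\begin{proof}
Being an index of a torsion-free abelian group is arithmetical. Isomorphism of computable groups is $\Sigma^1_1$, and $\Delta^0_\alpha$ isomorphism is hyperarithmetic. So the index set is $\Pi^1_1$.

Let $P$ be a $\Pi^1_1$ set, and take uniformly computable trees $Q_e$ such that $e\in P$ if and only if $[Q_e]=\emptyset$. Given $e$, let $T_0$ be the product tree, whose paths are the pairs in $[Q_e]\times[Q]$, and let $T_i=\{\es\}$ for $i>0$. Theorem~\ref{thm:main} effectively yields a group. If $e\in P$, this group is $\Delta^0_2$-categorical. If $e\notin P$, its categoricity spectrum contains no hyperarithmetic degree.
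\end{proof}

The dichotomy between one and infinitely many computable copies also fails after one jump. For arbitrary structures, examples with finitely many copies up to $\Delta^0_\alpha$ isomorphism were given in~\cite{GHKMMS05} for successor ordinals $\alpha$.

\begin{corollary}\label{cor:dimension}
For every $n\geq2$ there is a torsion-free abelian group with exactly $n$ computable copies up to $\Delta^0_2$ isomorphism, and exactly $n$ up to hyperarithmetic isomorphism.
\end{corollary}
\begin{proof}
Let $m=2n-2$, $T_0=Q$, and $T_i=\{\es\}$ for $i>0$. By the proof of Theorem~\ref{thm:main}, the groups $G_c$ with $c$ supported in $\{0\}$ are copies of $G_0$, and every computable copy is $\Delta^0_2$-isomorphic to one of them. A scalar map is a computable isomorphism $G_c\to G_{-c}$. If $c'\neq\pm c$, then by Lemmas~\ref{lem:iso} and~\ref{lem:main}(2) every isomorphism $G_c\to G_{c'}$ computes a path through $Q$. Finally, $\Z/m\Z$ has exactly $n$ elements up to sign.
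\end{proof}

Recall that $\A$ is \emph{relatively $\Delta^0_\alpha$-categorical} if each copy $\mathcal B$ of $\A$, computable or not, is isomorphic to $\A$ by a map that is $\Delta^0_\alpha$ relative to $\mathcal B$. This is equivalent to having a formally $\Sigma^0_\alpha$ Scott family~\cite[Chapter 10]{AK00}, and so it is preserved by naming an element. Fokina, Harizanov, and Turetsky~\cite{FHT19} gave a $\Delta^0_2$-categorical torsion-free abelian group that is not relatively $\Delta^0_2$-categorical. The gap can be much larger.

\begin{corollary}\label{cor:relative}
There is a $\Delta^0_2$-categorical torsion-free abelian group that is not relatively $\Delta^0_\alpha$-categorical for any computable ordinal $\alpha$.
\end{corollary}
\begin{proof}
Use the same trees with $m=1$. The only group $G_c$ is then $G=A\oplus B$, and it is $\Delta^0_2$-categorical by Lemma~\ref{lem:main}(3). By Lemma~\ref{lem:main}(1), some translation sends $y_0$ to $y_0+b_0$. If an automorphism $\phi_h\circ\mu$ does so, then $\eps_0(h_\es)=1$, and the automorphism computes a path through $Q$. Hence $(G,y_0)$ and $(G,y_0+b_0)$ are isomorphic, but not hyperarithmetically isomorphic. So $(G,y_0)$, and therefore $G$, is not relatively $\Delta^0_\alpha$-categorical for any computable $\alpha$.
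\end{proof}

\end{document}
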